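# Skew derivations of quantum tori and quantum affine spaces by averaging

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jordan determined the σ-derivations of quantum tori and quantum affine spaces for every toric automorphism σ. We give a short proof that treats the torus, the affine space and all the intermediate localizations together, over any field. We regard the σ-derivation as an operator and replace it by a weighted average of its twisted conjugates. This removes its inner part in one step, with no equations to solve. The same average shortens Jordan's application to iterated Ore extensions.

## 1. The theorem

Let $K$ be any field, and let $q_{ij}\in K^*$ satisfy $q_{ii}=q_{ij}q_{ji}=1$. The *quantum torus* $T$ is the $K$-algebra generated by $x_1^{\pm1},\dots,x_n^{\pm1}$ with relations $x_ix_j=q_{ij}x_jx_i$. The monomials $x^d=x_1^{d_1}\cdots x_n^{d_n}$, $d\in\mathbb Z^n$, form a basis. The monomials *of* an element are those that have nonzero coefficient in it.

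For $I\subseteq\{1,\dots,n\}$, the *selectively localized quantum space* $L=L_I$ is the subalgebra generated by $x_1,\dots,x_n$ and the $x_i^{-1}$ with $i\in I$. It is quantum affine space when $I=\emptyset$, and it is $T$ when $I=\{1,\dots,n\}$.

Fix a *toric* automorphism $\sigma$, so that $\sigma(x_i)=\lambda_ix_i$ with $\lambda_i\in K^*$. A *σ-derivation* is a linear map $\delta$ satisfying
$$\delta(rs)=\sigma(r)\delta(s)+\delta(r)s.$$
It has *weight* $d$ if it sends each monomial $x^e$ into $Kx^{d+e}$. The *inner* σ-derivation induced by $a$ is $\operatorname{ad}_a(r)=ar-\sigma(r)a$. The *Euler derivations* are given by $D_i(x^d)=d_ix^d$. Put
$$C=\{c\in T: cr=\sigma(r)c\text{ for all }r\in T\},$$
$$N(d)=\{i: x^dx_i\ne\lambda_ix_ix^d\}=\Big\{i:\prod\nolimits_k q_{ki}^{d_k}\ne\lambda_i\Big\}.$$
For $c\in C$, the map $cD_i$ is a σ-derivation of $T$. Call $d$ *$j$-exceptional* if $j\notin I$, $d_j=-1$, and $d_i\ge0$ for all other $i\notin I$.

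**Theorem 1** (Jordan [J]).

**(A)** *We have*
$$\operatorname{Der}_\sigma(T)=\operatorname{InnDer}_\sigma(T)\oplus CD_1\oplus\dots\oplus CD_n.$$
*If $\sigma$ is not inner on $T$, then $C=0$. If it is inner, then $\sigma(r)=uru^{-1}$ for a monomial $u$, and $C=uZ(T)$, where $Z(T)$ is the centre.*

**(B)** *For every $I$, the space $\operatorname{Der}_\sigma(L)$ is the direct sum of its weight spaces. The nonzero weight spaces are the following.*

| Weight $d$ | $N(d)$ | Basis (restricted to $L$) |
|---|---|---|
| $x^d\in L$ | nonempty | $\operatorname{ad}_{x^d}$ |
| $x^d\in L$ | empty | $x^dD_1,\dots,x^dD_n$ |
| $j$-exceptional | $\{j\}$ | $\operatorname{ad}_{x^d}$ |
| $j$-exceptional | empty | $x^dD_j$ |

*The first row spans $\operatorname{InnDer}_\sigma(L)$.*

Part (A) is [J, Corollaries 4.9 and 4.10]. Its non-inner summand is $u$ times a derivation $\sum\zeta_iD_i$ with each $\zeta_i$ central, so it is "conjugate to a derivation" in Jordan's sense. Part (B) comprises [J, Proposition 4.8, Lemma 5.2, Proposition 5.3 and Remarks 5.5(i)]. It also gives the classification stated without proof in [J, §6], with a small correction explained in Section 4.

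### Previous results

For $\sigma=\mathrm{id}$, the affine case is due to Alev and Chamarie [AC] and the torus case to Osborn and Passman [OP, Corollary 2.3]. Almulhem and Brzeziński [AB, Theorem 6.2] treated a family of toric automorphisms of the quantum plane. Naidu, Shroff and Witherspoon [NSW] used the Koszul resolution to compute the Hochschild cohomology of quantum affine space with coefficients twisted by a finite diagonal group. In degree one, this describes σ-derivations modulo inner ones for $\sigma$ in such a group.

The only proof I know of the general torus and affine statements is Jordan's. It has five stages:

1. Split $\delta$ into homogeneous σ-derivations (Lemma 4.2).
2. Reorder monomials to obtain $\binom n2$ linear equations in each weight (Lemmas 4.6 and 4.7).
3. Solve these equations in two cases (Proposition 4.8).
4. Reassemble the weights (Corollaries 4.9 and 4.10).
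5. Descend to affine space, using a criterion on normalizing sequences and three further cases (Proposition 3.3, Lemma 5.2 and Proposition 5.3).

Gelaki [Ge, §2.7] gives a compact version of stages 2 and 3 for ordinary derivations. He normalizes the defining 2-cocycle and solves the functional equation $f(\alpha+\beta)=f(\alpha)\rho(\beta)+f(\beta)$ in each weight.

### What is new

The contribution here is the proof. It works with the whole of $\delta$ at once, and it derives no compatibility equations or functional equation. One averaging step produces an identity, (3) below, from which existence, uniqueness and the table for every $L$ are read off. The weight decomposition is a consequence. The only outside fact used is that the monomials form a basis.

The device is a form of Maschke's averaging, with coefficients supplied by Lagrange interpolation. Its factors $\theta-\mu$ are familiar from Dedekind's independence of characters and from Sah's lemma in group cohomology. To my knowledge it has not been used for this theorem.

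## 2. Proof of Theorem 1

**Setup.** A σ-derivation of $T$ satisfies $\delta(x_i^{-1})=-\sigma(x_i)^{-1}\delta(x_i)x_i^{-1}$. Hence it is determined by the $\delta(x_i)$, and it preserves $L$ exactly when they all lie in $L$.

Every σ-derivation of $L$ extends to $T$, by the usual matrix argument. The homomorphism
$$r\mapsto\begin{pmatrix}\sigma(r)&\delta(r)\\0&r\end{pmatrix}$$
sends each $x_i$ to an invertible upper triangular matrix over $T$, so it extends to $T$. Its upper right entry is the required extension. We may therefore work with σ-derivations of $T$.

On any algebra containing $T$, define linear operators
$$\theta_i(t)=\lambda_i\,x_i\,t\,x_i^{-1}.$$
They commute, because $x_ix_j$ and $x_jx_i$ differ by a scalar. By definition,
$$tx_i-\sigma(x_i)t=\big((1-\theta_i)t\big)\,x_i. \tag{1}$$
Thus $C$ is the common fixed space of the $\theta_i$ in $T$. Each monomial $x^d$ is an eigenvector of every $\theta_i$, and the eigenvalue differs from $1$ exactly when $i\in N(d)$. So $C$ is spanned by the $x^d$ with $N(d)=\emptyset$.

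**Step 1: average.** Let $\delta$ be a σ-derivation of $T$. Embed $T$ in $\operatorname{End}_K(T)$ by left multiplication, and write $z$ for $\delta$ regarded as an element of this algebra. The Leibniz rule says that $zr-\sigma(r)z=\delta(r)$. By (1),
$$b_i:=(1-\theta_i)z=\delta(x_i)x_i^{-1}\in T.$$
In other words, every $\theta_i$ fixes $z$ modulo $T$.

Let $M$ be the finite set of monomials of $b_1,\dots,b_n$ that are not in $C$. For each $m\in M$, choose an operator $\theta_{i(m)}$ whose eigenvalue $\mu_m$ on $m$ is not $1$. Put
$$P=\prod_{m\in M}\frac{\theta_{i(m)}-\mu_m}{1-\mu_m}. \tag{2}$$
This operator kills $M$ and fixes $C$ pointwise, so $c_i:=Pb_i\in C$. Each factor preserves $T$ and fixes $z$ modulo $T$, so $z=a+Pz$ for some $a\in T$. Applying $1-\theta_i$, which commutes with $P$, gives
$$\boxed{\ b_i=(1-\theta_i)a+c_i.\ } \tag{3}$$
By (1), this says that
$$\delta=\operatorname{ad}_a+c_1D_1+\dots+c_nD_n \tag{4}$$
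on each $x_i$, and hence on $T$. Since $\operatorname{ad}_c=0$ for $c\in C$, we may and do assume that no monomial of $a$ lies in $C$.

**Step 2: read off the answer.** Every expression (4) of this kind satisfies (3), with $b_i=\delta(x_i)x_i^{-1}$. There is no cancellation in (3):

> The monomials of $b_i$ are those of $c_i$, together with the monomials $x^d$ of $a$ for which $i\in N(d)$.

In particular, every monomial of $a$ occurs in some $b_i$. So $\delta=0$ forces $a=c_1=\dots=c_n=0$, which proves the direct sum in (A).

Next, $\delta$ preserves $L$ exactly when $x^dx_i\in L$ for every $i$ and every monomial $x^d$ of $b_i$. Hence $\operatorname{Der}_\sigma(L)$ has a basis consisting of

- the $\operatorname{ad}_{x^d}$ with $N(d)\ne\emptyset$ and $x^dx_i\in L$ for all $i\in N(d)$;
- the $x^dD_i$ with $N(d)=\emptyset$ and $x^dx_i\in L$.

Each has weight $d$. If $x^d\in L$, the condition $x^dx_i\in L$ is automatic. If $x^d\notin L$, it means that $d$ is $i$-exceptional, which holds for at most one $i$. This is the table in (B). Its first row lists the nonzero $\operatorname{ad}_{x^d}$ with $x^d\in L$, so that row spans $\operatorname{InnDer}_\sigma(L)$.

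Finally, if $C\neq0$, then $C$ contains a monomial $u$. This is a unit, so $\sigma(r)=uru^{-1}$, and $c\in C$ exactly when $u^{-1}c$ is central. Conversely, any unit $u$ with $\sigma(r)=uru^{-1}$ for all $r$ lies in $C$. ∎

**Remark.** Step 1 needs only that the monomials span. It therefore applies to any algebra generated by units $x_1,\dots,x_n$ that commute up to scalars, together with their inverses, and to any automorphism $\sigma$ rescaling the $x_i$. Such an algebra need not be $\mathbb Z^n$-graded. Each of its σ-derivations is an inner one plus one of the form $x_i\mapsto c_ix_i$ with $c_i\in C$.

## 3. The application to Ore extensions

Theorem 1 is now proved. We show that Jordan's main application also follows quickly.

The Ore extension $R[z;\sigma,\delta]$ is the free left $R$-module on the powers of $z$, with $zr=\sigma(r)z+\delta(r)$. We use the following standard facts ([GW]; [Go, Lemmas 1.3 and 1.4]). If $R$ is a Noetherian domain and $\sigma$ is an automorphism, then $R[z;\sigma,\delta]$ is a Noetherian domain. The maps $\sigma$ and $\delta$ extend uniquely to the division ring of fractions $\operatorname{Fract}R$, and
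$$(\operatorname{Fract}R)[z;\sigma,\delta]\subseteq\operatorname{Fract}\big(R[z;\sigma,\delta]\big).$$
An element $v$ of an algebra $S$ is *normal* if $vS=Sv$.

**Proposition 2.** *Let $S=L[z;\sigma,\delta]$. Write $\delta$ as in (4), with no monomial of $a$ in $C$, and put $w=z-a\in T[z;\sigma,\delta]$.*

1. *If some $c_i\ne0$, then $\operatorname{Fract}S$ contains the first Weyl algebra.*
2. *Suppose that all $c_i=0$. Let $J$ be the set of $j$ for which $a$ has a monomial with $j$-exceptional exponent. Put $x=\prod_{j\in J}x_j$ and $v=xw$. Then $w=Pz$, with $P$ as in (2), and $S[x^{-1}]$ is a selectively localized quantum space on $x_1,\dots,x_n,v$. The element $v$ and the $x_i$ with $i\notin J$ are normal in $S$.*

*Proof.* By (4), $wx_i=\lambda_ix_iw+c_ix_i$.

(1) Put $y=(c_ix_i)^{-1}w$. Since $(c_ix_i)x_i=\lambda_ix_i(c_ix_i)$, we get $yx_i=x_iy+1$. The element $y$ has degree one in $z$ over $\operatorname{Fract}T$, so the $x_i^ky^l$ with $k,l\ge0$ are linearly independent. Thus $x_i$ and $y$ generate a copy of the Weyl algebra, in any characteristic.

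(2) Each $\theta_i$ fixes $w$, so $Pw=w$. The monomials of $a$ lie in $M$ by Step 2, so $Pa=0$. Hence $Pz=w$. By the table, $xa\in L$. Therefore $v\in S$ and $S[x^{-1}]=L_{I\cup J}[w;\sigma]$, which has the stated form.

For normality, write $a=a_0+\sum m$, where $a_0\in L$ and $m$ runs over the terms with exceptional exponent. Work in $\operatorname{Fract}S$. Conjugation by $v=xw$ rescales every $x_i$ and multiplies $w$ by some scalar $\nu$.

Suppose that $m$ has $j$-exceptional exponent. By the table, $mx_i=\lambda_ix_im$ for $i\ne j$, so $e=m^{-1}w$ commutes with these $x_i$. The term $xm$ does not involve $x_j$, so $e$ commutes with $v=(xm)e$. Conjugation by $v$ therefore multiplies $m=we^{-1}$ by $\nu$.

It follows that conjugation by $v$ multiplies $z'=z-a_0=w+\sum m$ by $\nu$. Since $L$ and $z'$ generate $S$, we obtain $vS=Sv$. For $i\notin J$ we have $z'x_i=\lambda_ix_iz'$, so $x_i$ is normal too. ∎

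The normality assertions are those of [J, Propositions 5.6, 5.8, 6.4 and 6.5].

**Example.** For $2\times2$ quantum matrices, take $q_{12}=q_{13}=q$ with $q^2\ne1$, take $q_{23}=1$, and let $(\lambda_1,\lambda_2,\lambda_3)=(1,q^{-1},q^{-1})$. The only nonzero $b_i$ is $b_1=(q^{-1}-q)x_2x_3x_1^{-1}$. We may take $P=(\theta_1-q^2)/(1-q^2)$. Then $v=x_1Pz=x_1z-qx_2x_3$, the quantum determinant.

**Theorem 3** (Jordan [J, §8]). *Let $R=K[z_1][z_2;\sigma_2,\delta_2]\cdots[z_n;\sigma_n,\delta_n]$, where each $\sigma_k$ is an automorphism rescaling $z_1,\dots,z_{k-1}$. One can construct either a copy of the first Weyl algebra in $\operatorname{Fract}R$, or a selectively localized quantum space between $R$ and $\operatorname{Fract}R$. In the second case, inverting the generators gives a quantum torus between $R$ and $\operatorname{Fract}R$.*

*Proof.* Let $R_k$ be the subalgebra generated by $z_1,\dots,z_k$. Let $H_k$ be the group of automorphisms of $\operatorname{Fract}R_k$ that rescale these generators. We construct selectively localized quantum spaces $B_k\subseteq\operatorname{Fract}R_k$ with two properties:

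- The generators $x_1,\dots,x_k$ of $B_k$ are $H_k$-eigenvectors.
- $B_k$ is obtained from $R_k$ by successively inverting $H_k$-eigenvectors, each lying in the algebra constructed so far.

Start with $B_1=R_1$. Given $B_k$, the automorphism $\sigma=\sigma_{k+1}$ belongs to $H_k$, so it is toric on $B_k$. The formula $\delta(y^{-1})=-\sigma(y)^{-1}\delta(y)y^{-1}$, applied at each inversion, shows that $\delta=\delta_{k+1}$ preserves $B_k$.

Apply Proposition 2 to $S=B_k[z_{k+1};\sigma,\delta]$. In case (1) we have a Weyl algebra and stop. In case (2), put
$$B_{k+1}=S[x^{-1}],\qquad x_{k+1}=x\,Pz_{k+1}.$$
Every $\tau\in H_{k+1}$ restricts to an element of $H_k$. It therefore rescales $x_1,\dots,x_k$, the product $x$, and all previously inverted elements. In particular, $\tau$ commutes with the $\theta_i$ and hence with $P$, so it rescales $x_{k+1}$. Both properties now hold for $B_{k+1}$. ∎

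The fact that $\tau$ commutes with $P$ replaces [J, Lemma 8.1], and formula (2) replaces the weight-by-weight work in [J, Algorithm 8.2].

As in [J], the two outcomes are mutually exclusive in characteristic zero. This follows from a theorem of Richard, quoted in [J, Remark 4.14]: in characteristic zero, the division ring of fractions of a quantum torus contains no copy of the Weyl algebra. That theorem is not used in any proof above.

## 4. Two differences from the statements in [J]

First, [J, Lemma 6.2(iii) and Proposition 6.3] impose the equality $\prod_kq_{ki}^{d_k}=\lambda_i$ only at non-inverted indices $i\ne j$. It is needed at all $i\neq j$, as in our table and in [J, Proposition 6.4].

For example, take the commutative algebra $K[x_1^{\pm1},x_2]$, with $\lambda_1\ne1$ and $d=(0,-1)$. A σ-derivation of weight $d$ has $\delta(x_1)=0$ and $\delta(x_2)=\alpha\in K$. The equality $\delta(x_1x_2)=\delta(x_2x_1)$ gives $\lambda_1\alpha=\alpha$. So this weight space is zero, whereas Proposition 6.3 as printed gives dimension one.

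Second, the condition "$\delta\ne0$" for a Weyl algebra in [J, Corollary 4.13] should read "$\delta$ is not inner", as in Proposition 2(1). If $\delta=\operatorname{ad}_a$, then $T[z;\sigma,\delta]=T[z-a;\sigma]$ localizes to a quantum torus, whether or not $\sigma$ is inner.
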